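\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\done}{\mathit{done}}
\newcommand{\test}{\mathit{test}}
\newcommand{\Fair}{\mathit{Fair}}
\newcommand{\zug}[1]{\langle #1 \rangle}

\begin{document}
\title{Translating LTL to the Alternation-Free $\mu$-Calculus Is Singly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Translating LTL to the Alternation-Free $\mu$-Calculus}
\institute{}
\maketitle

\begin{abstract}
An LTL property can be specified in the alternation-free $\mu$-calculus (AFMC) iff a deterministic B\"uchi automaton recognizes it. Since Kupferman and Vardi proved this in 1998, the cost of the translation has been known only to lie between one and two exponentials. We show that it is $2^{\Theta(n)}$, where $n$ is the number of subformulas of the LTL formula and the AFMC formula is given by equations. The known translations build a word automaton and run it along the paths of the system. We prove that every translation of this kind is doubly exponential. Ours instead inspects, in each state, the set of futures that the system offers there. It tests this set by means of the Lov\'asz theta function, and it shows that a wrong answer would yield a certificate that no deterministic B\"uchi automaton exists. A second translation uses only universal modalities and is exponential in a polynomial in the length of the LTL formula.
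\end{abstract}

\section{Introduction}

{\em Linear temporal logic\/} (LTL) was proposed as a specification language in the 70's \cite{Pnu77}, and it remains the standard way to describe the computations of reactive systems. Symbolic model checkers, on the other hand, work by evaluating fixed points over sets of states, and their natural input language is the {\em $\mu$-calculus\/} \cite{Koz83}. The cost of the evaluation is governed by the alternation between least and greatest fixed points \cite{EL86}. Formulas of the {\em alternation-free\/} fragment (AFMC) are evaluated in a number of steps that is linear in the size of the system \cite{CS93}, and they correspond to weak alternating tree automata \cite{KVW00}. An LTL formula $\psi$ holds in a system if it holds along all paths, which we denote by $\A\psi$. Expressing $\A\psi$ in the $\mu$-calculus requires, in general, one alternation.

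Kupferman and Vardi determined when the alternation can be avoided: $\A\psi$ has an AFMC equivalent iff $\psi$ is recognized by a {\em deterministic B\"uchi word automaton\/} (DBW) \cite{KV05}. This theorem is one of the main reasons for the interest in DBWs. Their expressive power was characterized by Landweber \cite{Lan69}, and the same class was recently shown to capture the common fragment of LTL and CTL with past \cite{BDMMP26}. Kupferman and Sickert studied how to explain that a language has no DBW, and showed that three finite words always suffice as a {\em certificate\/} \cite{KS21}.

The characterization leaves open how large the AFMC formula has to be. The translation of \cite{KV05} passes through a DBW for $\psi$, whose size may be doubly exponential \cite{KV05,KR10}. The known lower bounds for AFMC are only singly exponential \cite{KV05,Wil99}. The gap matters, since the usual translation, the one with alternation, is singly exponential. Removing the alternation thus seemed to cost an additional exponential. A natural plan for closing the gap starts from the observation that a {\em nondeterministic co-B\"uchi automaton\/} (NCW) for $\neg\psi$ can replace the DBW. This motivated the study of translations from nondeterministic B\"uchi automata to NCWs \cite{Kup07,AKL08}. Boker and Kupferman proved that these translations are exponential \cite{BK09}, so the upper bound remained doubly exponential. As far as we know, it has not been improved since.

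In this paper we close the gap. Given $\psi$ with $n$ subformulas, we construct in time $2^{O(n)}$ an AFMC formula that is equivalent to $\A\psi$ whenever some AFMC formula is. We write AFMC formulas as blocks of equations \cite{CS93} and count the equations. This is the measure that determines the cost of evaluating a formula and the size of the corresponding weak automaton.

The idea is to exploit the branching of the system. A word automaton sees a single path, so it has to remember all the information about the past that might become relevant. A $\mu$-calculus formula can instead look at the other paths that leave the current state.

\begin{example}\label{ex:server}
A server processes jobs. The propositions $a_1,\ldots,a_n$ encode the current job, and $\done$ marks its last step. Let $\varphi_n$ be the formula
\[\G\Big(\done \vee \bigwedge_j (a_j \leftrightarrow \X a_j)\Big) \wedge \Big(\G\F \done \vee \F\big(\done \wedge \bigwedge_j (a_j \leftrightarrow \F\G a_j)\big)\Big).\]
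Call a word {\em legal\/} if it satisfies the first conjunct. A legal word satisfies $\varphi_n$ if it completes infinitely many jobs, or if it gets stuck in a job whose code it has completed before. The language of $\neg\varphi_n$ is in DBW, but an NCW for $\varphi_n$ must remember the set of completed codes (Theorem~\ref{thm:ncw}).

An AFMC formula need not remember this set. Call a state {\em stalling\/} if it starts a legal path without $\done$. A legal path that eventually avoids the stalling states completes infinitely many jobs. Conversely, suppose that a legal path completes infinitely many jobs and visits stalling states infinitely often. Then two of these visits have the same code, and this code is completed between them. By stalling at the second visit, we obtain another path that satisfies $\varphi_n$. Hence, some path satisfies $\varphi_n$ iff some legal path gets stuck in a code that it has completed, or some legal path eventually avoids the stalling states. A few alternation-free equations for each of the $2^n$ codes express both conditions. \hfill $\blacksquare$
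\end{example}

In the general case, our formula computes in each state of the system a set $Y$ of states of the tableau of $\neg\psi$. This set describes futures that are already known to be available. The formula then has to distinguish cycles that fulfil their eventualities from cycles that postpone them forever, and it has to do so by looking only at $Y$ and at the current tableau state. A certificate in the sense of \cite{KS21} is the only obstacle to such a test. The obvious test, however, searches a graph whose vertices are sets of tableau states, and is again doubly exponential. We replace it by a semidefinite relaxation, namely the Lov\'asz theta function of a graph of singly exponential size, and show that the relaxation still produces a certificate when it errs. The circuit that approximates the theta function becomes a part of the formula.

Section~\ref{sec:main} presents this translation. Section~\ref{sec:lower} shows that it is optimal up to the constant in the exponent, and that no translation through NCWs can match it. Section~\ref{sec:universal} gives a second translation, which involves no circuits and uses only universal modalities. It truncates the nested fixed point that searches for fair cycles \cite{EL86}. We prove that $2^{O(|\psi|^7)}$ rounds suffice, regardless of the size of the system.

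Our tools come from several sources. The tableau is that of \cite{VW94}, viewed as a backward-deterministic automaton \cite{CM03}. Forbidden patterns in such automata were used to characterize fragments of LTL in \cite{PW13}. The exact version of our test is a counterpart, for sets of futures, of the augmented subset construction of \cite{BK09}. The theta function is known to give small circuits that separate graphs with large cliques from graphs with small colorings \cite{GLS81,Tar88}. Finally, Section~\ref{sec:universal} bounds a Ramsey number in terms of the length of a chain, in the spirit of \cite{Jec21}.

\section{Preliminaries}

\subsection{Temporal Logics}

LTL formulas are built from atomic propositions by $\neg$, $\wedge$, $\X$, and $\U$, with the usual abbreviations. We use $|\psi|$ for the length of $\psi$, which is at least its number of distinct subformulas. The alphabet $\Sigma$ consists of the sets of propositions that occur in $\psi$, and $L(\psi) \subseteq \Sigma^\omega$ is the set of words that satisfy $\psi$. A {\em Kripke structure\/} is $\K=\zug{V,\to,\ell}$, where $\to$ is a total transition relation on $V$ and $\ell:V \to \Sigma$. Paths in $\K$ spell words via $\ell$. A state satisfies $\A\psi$ if all the infinite paths from it satisfy $\psi$, and satisfies $\E\psi$ if one of them does.

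An {\em AFMC formula\/} is a list of blocks of equations, together with a distinguished variable. The right-hand side of an equation is a constant, a literal, $Z \vee Z'$, $Z \wedge Z'$, $\E\X Z$, or $\A\X Z$, where $Z$ and $Z'$ are variables of the same block or of earlier blocks. Each block is marked $\mu$ or $\nu$. The blocks are solved in order, by taking the least or the greatest solution, respectively. The {\em size\/} of the formula is the number of equations. The formula is {\em universal\/} if it does not use $\E\X$.

Dualizing all the equations and marks negates a formula. So, at the price of doubling the size, we may negate variables of earlier blocks. In particular, we may apply a Boolean circuit to such variables, using $O(1)$ equations per gate.

The formula $\E\psi$ is expressible in the $\mu$-calculus \cite{Dam94}, which has the finite model property \cite{Koz88}. Hence, an implication between an AFMC formula and $\E\psi$, in either direction, holds in all Kripke structures if it holds in the finite ones. {\em From now on, Kripke structures are finite.}

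\subsection{Automata and Certificates}

A run of a B\"uchi automaton is accepting if it visits a designated set $\alpha$ of states infinitely often. A run of a co-B\"uchi automaton is accepting if it visits $\alpha$ finitely often. We say that a language is in DBW if some DBW recognizes it. We use two known results. The second is a special case of a lemma of Wagner \cite{Wag79}, and we need only its ``if'' direction.

\begin{proposition}[\cite{KV05}]\label{prop:kv}
For an LTL formula $\psi$, there is an AFMC formula equivalent to $\A\psi$ iff $L(\psi)$ is in DBW.
\end{proposition}

\begin{proposition}[\cite{KS21}]\label{prop:cert}
An $\omega$-regular language $L$ is not in DBW iff there are $x \in \Sigma^*$ and $x_1,x_2 \in \Sigma^+$ with $x (x_1+x_2)^* x_1^\omega \subseteq L$ and $x (x_1^* x_2)^\omega \cap L=\emptyset$.
\end{proposition}

We call such a triple $\zug{x,x_1,x_2}$ a {\em certificate\/} for $L$.

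\subsection{Types}

Fix an LTL formula $\psi$ and let $\varphi=\neg\psi$. It is convenient to translate $\E\varphi$ and dualize at the end. A {\em type\/} is an arbitrary set of subformulas of $\varphi$. Let $Q$ be the set of types and $N=|Q|$. If $\psi$ has $n$ subformulas, then $|\Sigma| \leq N = 2^{n+1}$. The type $\tau(w)$ of a word $w \in \Sigma^\omega$ is the set of subformulas that $w$ satisfies.

Letters act on types from the left. For $\sigma \in \Sigma$ and $q \in Q$, the type $p=\sigma \cdot q$ is defined by induction on subformulas:
\begin{itemize}
\item $a \in p$ iff $a \in \sigma$, and $\neg$ and $\wedge$ are evaluated within $p$.
\item $\X\chi \in p$ iff $\chi \in q$.
\item $\chi_1 \U \chi_2 \in p$ iff $\chi_2 \in p$, or both $\chi_1 \in p$ and $\chi_1 \U \chi_2 \in q$.
\end{itemize}
We extend the action to finite words by $(uu') \cdot q=u \cdot (u' \cdot q)$, and to sets of types pointwise. Then $\tau(uw)=u \cdot \tau(w)$. Note that the restriction of $u \cdot q$ to the subformulas of a formula $\chi$ depends only on $u$ and on the same restriction of $q$.

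A {\em run\/} on $w=\sigma_0\sigma_1\cdots$ is a sequence $q_0,q_1,\ldots$ with $q_t=\sigma_t \cdot q_{t+1}$ for all $t$. A type {\em fulfils\/} $\chi_1 \U \chi_2$ if it contains $\chi_2$ or does not contain $\chi_1 \U \chi_2$. A run is {\em fair\/} if it fulfils each $\U$-subformula infinitely often. It is well known that $w$ has exactly one fair run, namely the sequence of the types of its suffixes \cite{VW94,CM03}.

A {\em loop at $p$} is a nonempty word $e$ with $e \cdot p=p$. It induces a periodic run on $e^\omega$ that starts in $p$. The loop is {\em fair\/} if this run is fair, or equivalently, if $\tau(e^\omega)=p$. A product of loops at $p$ is a loop at $p$, and it is fair if one of its factors is fair. An infinite product of loops at $p$ with infinitely many fair factors has type $p$. A word $e$ is {\em idempotent\/} if $ee \cdot q=e \cdot q$ for all $q \in Q$. Every nonempty word has an idempotent power.

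List the subformulas of $\varphi$ so that each comes after its own subformulas. We write $q<p$ if the first subformula on which $q$ and $p$ differ belongs to $p$. This order is linear, and we use it to identify $Q$ with $\{1,\ldots,N\}$.

\begin{lemma}\label{lem:order}
Let $e$ be a loop that is not fair, let $p_0,p_1,\ldots$ be the run it induces on $e^\omega$, and let $q_0,q_1,\ldots$ be the fair run on $e^\omega$. Then $q_t<p_t$ for all $t$.
\end{lemma}

\begin{proof}
The two runs are periodic and different. Let $\chi$ be the first subformula on which they differ at some position. Then $\chi=\chi_1 \U \chi_2$, as all other subformulas are determined by the letters and by earlier subformulas. The runs agree on $\chi_1$ and $\chi_2$. They agree on $\chi$ at every position where $\chi_2$ holds or $\chi_1$ fails, and agreement on $\chi$ passes from a position to the previous one. By periodicity, there is thus no such position. So $\chi$ belongs to no $q_t$. Its value along $p_0,p_1,\ldots$ is constant, and so it belongs to every $p_t$. \qed
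\end{proof}

The {\em product graph\/} of a Kripke structure $\K$ has vertices $V \times Q$. It has an edge from $(v,p)$ to $(v',p')$ if $v \to v'$ and $p=\ell(v) \cdot p'$. By a {\em cycle\/} we mean a nonempty closed walk. A cycle through $(v,p)$ spells a loop at $p$, and we call the cycle {\em fair\/} if this loop is fair. If a cycle of $\K$ through $v$ spells $e$, then the fair run on $e^\omega$ turns it into a fair cycle through $(v,\tau(e^\omega))$. In a finite structure, a state that satisfies $\E\varphi$ does so along a lasso. Therefore,
\begin{equation}\label{eq:lasso}
v \models \E\varphi \quad\text{iff}\quad (v,p) \text{ can reach a fair cycle, for some $p$ with } \varphi \in p.
\end{equation}

For a set $Z$ of vertices, let $Z(v)=\{p : (v,p) \in Z\}$. We represent $Z$ in an AFMC formula by $N$ variables $Z_p$, one for each type. The set $\E\X Z$ of predecessors of $Z$ is then given by
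\[(\E\X Z)_p=\bigvee_{\sigma,p' \,:\, \sigma \cdot p'=p} (\sigma \wedge \E\X Z_{p'}),\]
where $\sigma$ stands for a conjunction of literals. Let $\E\F Z$ be the set of vertices that can reach $Z$, and $\E\G Z$ the set of vertices that start an infinite path within $Z$. These are obtained from $Z$ by one $\mu$-block and one $\nu$-block, respectively. Each has $N^{O(1)}$ equations and does not use $\A\X$.

\section{A Singly Exponential Translation}\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Given an LTL formula $\psi$ with $n$ subformulas, we can construct in time $2^{O(n)}$ an AFMC formula $\theta$ such that $\theta$ implies $\A\psi$, and $\theta$ is equivalent to $\A\psi$ if $L(\psi)$ is in DBW.
\end{theorem}

By Proposition~\ref{prop:kv}, if $\A\psi$ has an AFMC equivalent at all, then it has one of size $2^{O(n)}$. The construction need not know whether this is the case. When it is not, $\theta$ is a sound approximation of $\A\psi$.

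\subsection{Exploiting the Absence of Certificates}

In general, AFMC cannot tell which vertices of the product graph can reach a fair cycle. We allow our formula to accept additional vertices, provided that this never changes the final answer. For types $p$ and $r$, we write $p \preceq r$ if $\varphi \in u \cdot p$ implies $\varphi \in u \cdot r$ for all $u \in \Sigma^*$. The next lemma is the only place where the upper bounds use the assumption on $L(\psi)$.

\begin{lemma}\label{lem:pattern}
Assume that $L(\psi)$ is in DBW. Let $e$ be a loop at both $p$ and $r$, and let $f$ be a fair loop at $p$ such that $f \cdot r=f \cdot \tau(e^\omega)=r$. Then $p \preceq r$.
\end{lemma}

\begin{proof}
Suppose that $\varphi \in u \cdot p$ and $\varphi \notin u \cdot r$. A word in $uf(e+f)^*e^\omega$ is of the form $u g f e^\omega$ with $g \in (e+f)^*$. Its type is $ug \cdot r=u \cdot r$, so it satisfies $\psi$. A word in $uf(e^*f)^\omega$ has type $u \cdot p$, so it violates $\psi$. Thus $\zug{uf,e,f}$ is a certificate for $L(\psi)$, contradicting Proposition~\ref{prop:cert}. \qed
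\end{proof}

A vertex $(v,p)$ is {\em real\/} if some path from $v$ spells a word of type $p$. It is {\em sound\/} if for every $u \in \Sigma^*$ with $\varphi \in u \cdot p$, some path from $v$ spells a word $w$ such that $uw$ satisfies $\varphi$.

\begin{lemma}\label{lem:sound}
Real vertices are sound, and predecessors of sound vertices are sound. If $(v,r)$ is sound and $p \preceq r$, then $(v,p)$ is sound. If $(v,p)$ is sound and $\varphi \in p$, then $v \models \E\varphi$.
\end{lemma}

\begin{proof}
Let $(v,p)$ be a predecessor of a sound vertex $(v',p')$, and let $\varphi \in u \cdot p=u\,\ell(v) \cdot p'$. We apply the soundness of $(v',p')$ to the word $u\,\ell(v)$, and prepend $v$ to the resulting path. The other claims follow directly from the definitions. \qed
\end{proof}

\subsection{The Formula}

The formula relies on the following test, which we construct in Section~\ref{sec:test}.

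\begin{lemma}\label{lem:test}
We can construct in time $N^{O(1)}$, for each $p \in Q$, a Boolean circuit that computes a predicate $\test_p(Y)$ of sets $Y \subseteq Q$ with the following properties.
\begin{enumerate}
\item If $f \cdot Y \subseteq Y$ for some fair loop $f$ at $p$, then $\test_p(Y)$ holds.
\item Assume that $L(\psi)$ is in DBW and that $\test_p(Y)$ holds. If there is a loop $e$ at $p$ with $e \cdot Y \subseteq Y$ and $\tau(e^\omega) \in Y$, then $p \preceq r$ for some $r \in Y$.
\end{enumerate}
\end{lemma}

We define sets of vertices of the product graph. Let $Z_0=\emptyset$, and for $1 \leq k \leq N$, let
\[T_k=\{(v,p) : p \leq k \text{ and } \test_p(Z_{k-1}(v))\}, \qquad Z_k=\E\F\,\E\G\, T_k.\]
Each $Z_k$ is closed under predecessors. Consequently, if a cycle of $\K$ through $v$ spells $u$, then
\begin{equation}\label{eq:closed}
u \cdot Z_k(v) \subseteq Z_k(v).
\end{equation}

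\begin{lemma}\label{lem:complete}
A fair cycle all of whose types are at most $k$ is contained in $Z_k$.
\end{lemma}

\begin{proof}
Let $(v,p)$ be any vertex of the cycle, and let $f$ be the word that the cycle spells from it. Then $f$ is a fair loop at $p$, and $f \cdot Z_{k-1}(v) \subseteq Z_{k-1}(v)$ by (\ref{eq:closed}). By Lemma~\ref{lem:test}(1), we have $(v,p) \in T_k$. So the whole cycle lies in $T_k$, and hence in $Z_k$. \qed
\end{proof}

\begin{lemma}\label{lem:correct}
If $L(\psi)$ is in DBW, then all the vertices in $Z_k$ are sound.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. As $\K$ is finite, every vertex in $Z_k$ can reach a cycle that lies in $T_k$. Let $(v,p)$ be a vertex of this cycle, and let $e$ be the word that the cycle spells from it. By Lemma~\ref{lem:sound}, it suffices to show that $(v,p)$ is sound. If $e$ is fair, then $(v,p)$ is real.

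Otherwise, consider the fair cycle through $(v,\tau(e^\omega))$ that lies over the same cycle of $\K$. By Lemma~\ref{lem:order}, its types are all smaller than $k$. So by Lemma~\ref{lem:complete}, it is contained in $Z_{k-1}$. For $Y=Z_{k-1}(v)$, we thus have $\tau(e^\omega) \in Y$. In addition, $e \cdot Y \subseteq Y$ by (\ref{eq:closed}), and $\test_p(Y)$ holds since $(v,p) \in T_k$. Lemma~\ref{lem:test}(2) gives $r \in Y$ with $p \preceq r$. By the induction hypothesis $(v,r)$ is sound, and hence so is $(v,p)$. \qed
\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $\theta'$ state that $Z_N(v)$ includes a type that contains $\varphi$. Each of the $N$ stages consists of $N$ circuits, a $\nu$-block, and a $\mu$-block. So $\theta'$ is an AFMC formula that can be constructed in time $N^{O(1)}=2^{O(n)}$. By (\ref{eq:lasso}) and Lemma~\ref{lem:complete}, $\E\varphi$ implies $\theta'$. If $L(\psi)$ is in DBW, then by Lemmas~\ref{lem:correct} and~\ref{lem:sound}, $\theta'$ implies $\E\varphi$. We take $\theta$ to be the dual of $\theta'$.

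\subsection{Constructing the Test}\label{sec:test}

It remains to prove Lemma~\ref{lem:test}. Without the bound on the size, we could let $\test_p(Y)$ state that $f \cdot Y \subseteq Y$ for some fair loop $f$ at $p$. Indeed, given an idempotent $e$ as in Lemma~\ref{lem:test}(2), we take an idempotent power $g$ of $ef$ and apply Lemma~\ref{lem:pattern} to $e$, $g$, and $r=g \cdot \tau(e^\omega)$. The direct way to find $f$, however, is to search through the $2^N$ sets of types. We therefore keep only the information about how fair loops act on {\em pairs\/} of types.

For an undirected graph $H$, let $\bar\vartheta(H)$ be the Lov\'asz theta function of its complement \cite{Lov79}. That is, $\bar\vartheta(H)$ is the maximal sum of the entries of a positive semidefinite matrix $B$, indexed by the vertices of $H$, that has trace $1$ and satisfies $B_{x,x'}=0$ for all distinct non-adjacent $x$ and $x'$. If $H$ has no vertices, the value is $0$. A clique of size $y$ gives $\bar\vartheta(H) \geq y$, by putting $1/y$ in the entries indexed by the clique and $0$ elsewhere.

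\begin{proposition}[\cite{GLS81}]\label{prop:gls}
Given $H$ and a rational $\varepsilon>0$, we can compute $\bar\vartheta(H)$ up to an additive error $\varepsilon$ in time polynomial in the size of $H$ and in the bit length of $\varepsilon$.
\end{proposition}

Fix $p \in Q$ and $Y \subseteq Q$, and let $y=|Y|$. If $Y$ is empty, we let $\test_p(Y)$ hold, and both properties are trivial. Otherwise, we define a graph $H$. Its vertices are the pairs $(r,s) \in Y \times Y$ such that $f \cdot r=s$ for some fair loop $f$ at $p$. The vertices $(r,s)$ and $(r',s')$ are adjacent if $r \neq r'$ and a single fair loop $f$ at $p$ satisfies both $f \cdot r=s$ and $f \cdot r'=s'$. Let
\[\kappa=4N, \qquad D=16N^3, \qquad \varepsilon=(12\kappa^D)^{-2}.\]
The test computes $\bar\vartheta(H)$ up to an error $\varepsilon/2$, and holds iff the result is at least $y-\varepsilon/2$.

The existence of a fair loop at $p$ with $f \cdot r=s$ and $f \cdot r'=s'$ does not depend on $Y$. It is a reachability question in a graph with at most $N^4$ vertices, which tracks three types and the set of $\U$-subformulas that the first of them has fulfilled so far. We tabulate all the answers in advance. As $\varepsilon$ has $O(N^3\log N)$ bits, the test runs in time $N^{O(1)}$. The standard simulation of algorithms by circuits then yields the required circuit.

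If $f$ is a fair loop at $p$ with $f \cdot Y \subseteq Y$, then $\{(r,f \cdot r) : r \in Y\}$ is a clique of size $y$ in $H$. This proves Lemma~\ref{lem:test}(1). For the second property, we first turn a positive answer into vectors that imitate a random fair loop preserving $Y$. Let $\eta=3\sqrt{\varepsilon}=1/(4\kappa^D)$.

\begin{lemma}\label{lem:vectors}
If $Y \neq \emptyset$ and $\test_p(Y)$ holds, then there are a unit vector $m$ and vectors $m_{r,s}$, for $r,s \in Y$, in a Euclidean space, such that:
\begin{enumerate}
\item For each $r$, the vectors $m_{r,s}$ are pairwise orthogonal. Their sum $m_r$ is a unit vector, and $\|m_r-m\| \leq \eta$.
\item If $\zug{m_{r,s},m_{r',s'}} \neq 0$, then some fair loop $f$ at $p$ satisfies $f \cdot r=s$ and $f \cdot r'=s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bar\vartheta(H) \geq y-\varepsilon$. Write an optimal matrix as the Gram matrix of vectors $b_{r,s}$, and put $b_{r,s}=0$ if $(r,s)$ is not a vertex. Vectors with the same first index are orthogonal. So the sums $b_r=\sum_s b_{r,s}$ satisfy $\sum_r \|b_r\|^2=1$ and $\|\sum_r b_r\|^2 \geq y-\varepsilon$. For their average $b$, we get
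\[\|b\|^2 \geq \frac{y-\varepsilon}{y^2} \geq \frac{1}{2y} \qquad\text{and}\qquad \sum_r \|b_r-b\|^2=1-y\|b\|^2 \leq \frac{\varepsilon}{y}.\]
In particular, $b_r \neq 0$ for all $r$. Let $m=b/\|b\|$ and $m_{r,s}=b_{r,s}/\|b_r\|$. Then $\|m_r-m\| \leq 2\|b_r-b\|/\|b\| \leq 2\sqrt{2\varepsilon} \leq \eta$. Finally, if $\zug{m_{r,s},m_{r',s'}} \neq 0$, then $(r,s)$ and $(r',s')$ are vertices of $H$ that are equal or adjacent. \qed
\end{proof}

We now prove Lemma~\ref{lem:test}(2). Let $e$ be as there, and let $q=\tau(e^\omega) \in Y$. Replacing $e$ by a power, we may assume that it is idempotent. The plan is to start several tokens in $q$ at different times, and to move them alternately by the imitated loop and by $e$. Two of the tokens must meet. If the older one can return from the meeting point to the type it had when the younger one started, then Lemma~\ref{lem:pattern} applies.

\paragraph{Trajectories.}
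A {\em trajectory\/} of length $t$ is a sequence $\pi=s_1,\ldots,s_t$ of types in $Y$. It {\em visits\/} the types $r_0=q$ and $r_i=e \cdot s_i$, for $1 \leq i \leq t$, and it {\em ends\/} in $r_t$. All the $r_i$ belong to $Y$ and are fixed by $e$. Let
\[z(\pi)=m_{r_0,s_1} \otimes m_{r_1,s_2} \otimes \cdots \otimes m_{r_{t-1},s_t}.\]
Distinct trajectories of the same length have orthogonal vectors, since at the first index where they differ, the two factors are orthogonal. Also, $\|z(\pi)\|^2$ is the probability of $\pi$ in the Markov chain that, from $r$, chooses $s$ with probability $\|m_{r,s}\|^2$ and moves to $e \cdot s$.

Let $S_t$ be the sum of $z(\pi)$ over all trajectories of length $t$. Then $S_{t+1}-S_t \otimes m$ is the sum, over these trajectories, of the pairwise orthogonal vectors $z(\pi) \otimes (m_{r_t}-m)$. So its norm is at most $\eta$, and by induction,
\begin{equation}\label{eq:drift}
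\|S_t-m^{\otimes t}\| \leq t\eta.
\end{equation}

\paragraph{Choosing a time scale.}
Write $r \leadsto r'$ if $u \cdot r=r'$ for a word $u$ that is empty or is a loop at $p$. This is a preorder, and we refer to its equivalence classes as {\em classes}. By Lemma~\ref{lem:vectors}(2), along a trajectory of positive probability we have $r_{i-1} \leadsto r_i$ for all $i$. Such a trajectory thus changes its class fewer than $N$ times, and never returns to a class that it has left.

For $0 \leq a<D$, consider the event that $r_{\kappa^a}$ and $r_{\kappa^{a+1}}$ are in different classes. With probability $1$, fewer than $N$ of these $D$ events occur. So one of them has probability less than $N/D=1/(16N^2)$. Fix such an $a$, and let $T=\kappa^a$. A trajectory of length $t$, for $T \leq t \leq \kappa T$, is {\em steady\/} if $r_T,\ldots,r_t$ are all in one class. For each such $t$, the trajectories that are not steady have total probability less than $1/(16N^2)$.

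\paragraph{Finding two tokens that meet.}
For $1 \leq j \leq \kappa$ and $r \in Y$, let
\[z_{j,r}=m^{\otimes(\kappa-j)T} \otimes \sum_{\pi} z(\pi),\]
where $\pi$ ranges over the trajectories of length $jT$ that end in $r$. All these vectors have $\kappa T$ tensor factors. For each $j$, we have $\sum_r \|z_{j,r}\|^2=1$. By (\ref{eq:drift}), the vector $\sum_r z_{j,r}$ is within distance $\kappa T\eta \leq 1/4$ of the unit vector $m^{\otimes \kappa T}$. Hence $\|\sum_{j,r} z_{j,r}\| \geq 3\kappa/4$, and by the Cauchy--Schwarz inequality,
\[\sum_{r} \Big\|\sum_j z_{j,r}\Big\|^2 \geq \frac{1}{N}\cdot\frac{9\kappa^2}{16} \geq 8N.\]
Expand the left-hand side as $\sum_{j,l}\sum_r \zug{z_{j,r},z_{l,r}}$. The pairs with $j=l$ contribute $\kappa=4N$, and there are fewer than $16N^2$ other pairs. So there are $j<l$ with
\[\sum_r \zug{z_{j,r},z_{l,r}}>\frac{1}{4N}.\]
Let $z'_{l,r}$ be the part of $z_{l,r}$ that comes from trajectories that are not steady. Then $\sum_r \|z'_{l,r}\|^2<1/(16N^2)$, and by Cauchy--Schwarz again, $|\sum_r \zug{z_{j,r},z'_{l,r}}|<1/(4N)$. So the steady trajectories make a nonzero contribution. It follows that there are a trajectory $\pi$ of length $jT$ and a steady trajectory $\pi'$ of length $lT$, which end in the same type $r^*$, such that
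\[\big\langle m^{\otimes(l-j)T} \otimes z(\pi),\ z(\pi') \big\rangle \neq 0.\]

\paragraph{Extracting the words.}
This inner product is the product of the inner products of the corresponding factors, so none of them is zero. Apply Lemma~\ref{lem:vectors}(2) to the last $jT$ factors. We obtain fair loops $f_1,\ldots,f_{jT}$ at $p$ such that $f_i$ performs both step $i$ of $\pi$ and step $(l-j)T+i$ of $\pi'$. Let $r \in Y$ be the type that $\pi'$ visits at time $(l-j)T$, and let $g=(ef_{jT})\cdots(ef_2)(ef_1)$. Then $g$ is a fair loop at $p$, and $g \cdot q=g \cdot r=r^*$.

As $\pi'$ is steady and $(l-j)T \geq T$, the types $r$ and $r^*$ are in the same class. So $h \cdot r^*=r$ for a word $h$ that is empty or is a loop at $p$. Now $f=hg$ is a fair loop at $p$ with $f \cdot r=f \cdot \tau(e^\omega)=r$, and $e$ is a loop at both $p$ and $r$. By Lemma~\ref{lem:pattern}, we have $p \preceq r$. This completes the proofs of Lemma~\ref{lem:test} and Theorem~\ref{thm:main}. \qed

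\begin{remark}{\bf [Long words, short computation]}\
The word $g$ may be exponentially long in $N$, and the vectors $z_{j,r}$ have as many tensor factors. They occur only in the proof of correctness. The formula pays for their length only through the precision $\varepsilon$, and this cost is logarithmic in the length. \hfill $\blacksquare$
\end{remark}

\section{Lower Bounds}\label{sec:lower}

Exponential lower bounds on the translation are known \cite{KV05,Wil99}. For completeness, we give a short argument that matches Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
For every $n \geq 1$, there is an LTL formula $\psi$ of length $O(n)$ such that $L(\psi)$ is in DBW and every AFMC formula equivalent to $\A\psi$ has size at least $2^n$.
\end{proposition}

\begin{proof}
Let $\psi=\neg\bigwedge_{j \leq n} (a_j \leftrightarrow \X\X a_j)$. It depends only on the first three letters, so its language is in DBW. For a nonempty set $S \subseteq \Sigma$, let $v_S$ be a state labeled $\emptyset$ that has, for each $\sigma \in S$, a successor labeled $\sigma$ with a self-loop. A state labeled $\sigma$ whose only successor is $v_S$ satisfies $\A\psi$ iff $\sigma \notin S$. The values of the variables of an AFMC formula in this state are determined by $\sigma$ and by their values in $v_S$. So the values in $v_S$ determine $S$, for which there are $2^{2^n}-1$ choices. \qed
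\end{proof}

\begin{corollary}
The worst-case cost of translating LTL to AFMC, when a translation exists, is $2^{\Theta(n)}$. This holds whether $n$ is the length of the LTL formula or its number of subformulas.
\end{corollary}

Next we show that Theorem~\ref{thm:main} cannot be obtained through an NCW for $\neg\psi$. The exponential lower bound of \cite{BK09} does not settle this by itself, since it concerns B\"uchi automata that need not come from short formulas.

\begin{theorem}\label{thm:ncw}
The formula $\varphi_n$ from Example~\ref{ex:server} has length $O(n)$, and $L(\neg\varphi_n)$ is in DBW. Every NCW for $\varphi_n$ has at least $2^{2^n}-1$ states.
\end{theorem}

\begin{proof}
For a code $i \in \{0,1\}^n$, we write $i$ for the letter with this code and without $\done$, and $\hat\imath$ for the one with $\done$. A deterministic automaton can check legality and maintain the set of codes $i$ for which it has read $\hat\imath$. Let it visit $\alpha$ forever once the word is illegal, and also whenever it reads a letter $i$ whose code is not in the set. In a legal word with infinitely many $\done$'s, every letter $i$ is eventually followed by $\hat\imath$, so $\alpha$ is visited finitely often. Any other legal word ends in $i^\omega$ for some $i$, and $\alpha$ is then visited finitely often iff the word contains $\hat\imath$. With the B\"uchi condition, this automaton therefore recognizes $L(\neg\varphi_n)$.

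Consider an NCW for $\varphi_n$ with $k$ states. For a nonempty set $S$ of codes, let $u_S$ be the concatenation of the words $i^k\hat\imath$, for $i \in S$. Fix an accepting run on $u_S^\omega$. After some prefix $u_S^{t}$, it is in a state $x_S$ from which it never visits $\alpha$ again. For each $i \in S$, the run repeats a state while it reads the next occurrence of $i^k$. So the NCW accepts from $x_S$ a word $u\,i^\omega$, where $u$ does not contain $\hat\imath$. If $x_S=x_{S'}$ and $i \in S \setminus S'$, then for some $t'$ the NCW accepts $u_{S'}^{t'}\,u\,i^\omega$, which violates $\varphi_n$. Hence the states $x_S$ are pairwise distinct. \qed
\end{proof}

\section{Universal Formulas}\label{sec:universal}

The formula of Theorem~\ref{thm:main} contains circuits with negation, and so it uses both $\E\X$ and $\A\X$. In this section we show that a much plainer formula is also singly exponential. The price is a polynomial in the exponent, and a dependence on the length of $\psi$ rather than on its number of subformulas.

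\begin{theorem}\label{thm:universal}
If $L(\psi)$ is in DBW, then $\A\psi$ is equivalent to a universal AFMC formula of size $2^{O(|\psi|^7)}$.
\end{theorem}

The proof has two parts. We first bound the height of a certain configuration of types. We then show that a slowly converging search for fair cycles creates a high configuration.

\subsection{Ladders}

A {\em ladder of height $d$} consists of types $r_0,\ldots,r_d$ and nonempty words $f_1,\ldots,f_d$ such that for all $1 \leq l \leq d$,
\[f_l \cdot r_{l-1}=r_l \neq r_{l-1} \qquad\text{and}\qquad f_i \cdot r_l=r_l \ \text{ for all } 1 \leq i<l.\]

\begin{lemma}\label{lem:ladder}
Every ladder has height at most $|\varphi|^3+2$.
\end{lemma}

\begin{proof}
For a subformula $\chi$, let $C(\chi)$ be the set of indices $3 \leq l \leq d$ such that $r_{l-1}$ and $r_l$ differ on $\chi$ or on one of its subformulas. We prove by induction that $|C(\chi)| \leq |\chi|^3$. The lemma follows, as $C(\varphi)=\{3,\ldots,d\}$.

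For $l \geq 3$, both $r_{l-1}$ and $r_l$ are fixed by $f_1$. So $C(a)=\emptyset$ for a proposition $a$, and we have $C(\neg\chi)=C(\X\chi)=C(\chi)$ and $C(\chi_1 \wedge \chi_2)=C(\chi_1) \cup C(\chi_2)$.

Let $\chi=\chi_1 \U \chi_2$. Call an index {\em new\/} if it is in $C(\chi)$ but not in $C(\chi_1) \cup C(\chi_2)$. Call a word $f$ {\em neutral at $r$} if for every nonempty suffix $u$ of $f$, the type $u \cdot r$ contains $\chi_1$ and does not contain $\chi_2$. If $f$ is not neutral at $r$, then the membership of $\chi$ in $f \cdot r$ depends only on $f$ and on the restriction of $r$ to the subformulas of $\chi_1$ and $\chi_2$. Hence, if $l$ is new, then every $f_i$ with $i<l-1$ is neutral at $r_l$. Indeed, $f_i$ fixes both $r_{l-1}$ and $r_l$, which agree on this restriction and differ on $\chi$.

Consider four new indices $l_1<l_2<l_3<l_4$. The membership of $\chi$ changes at both $l_1$ and $l_2$. So there are $i,i' \in [l_1,l_2]$ with $\chi \in r_i \setminus r_{i-1}$ and $\chi \in r_{i'-1} \setminus r_{i'}$. Since $r_i=f_i \cdot r_{i-1}$, some nonempty suffix $u$ of $f_i$ has $\chi_2 \in u \cdot r_{i-1}$. But $i<l_4-1$, so $f_i$ is neutral at $r_{l_4}$, and $\chi_2 \notin u \cdot r_{l_4}$. Thus $r_{i-1}$ and $r_{l_4}$ differ on a subformula of $\chi_2$, and $C(\chi_2)$ meets $[l_1,l_4]$. Similarly, some nonempty suffix $u$ of $f_{i'}$ has $\chi_1 \notin u \cdot r_{i'-1}$, whereas $\chi_1 \in u \cdot r_{l_4}$. So $C(\chi_1)$ meets $[l_1,l_4]$ too.

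By splitting the new indices into consecutive groups of four, we see that there are at most $4\min\{|C(\chi_1)|,|C(\chi_2)|\}+3$ of them. With $n_1=|\chi_1|$ and $n_2=|\chi_2|$, we conclude that
\[|C(\chi)| \leq n_1^3+n_2^3+4\min\{n_1,n_2\}^3+3 \leq (n_1+n_2+1)^3. \tag*{\qed}\]
\end{proof}

\subsection{Truncating the Search for Fair Cycles}

Let $F_1,\ldots,F_h$ be the sets of vertices of the product graph whose types fulfil the respective $\U$-subformulas of $\varphi$. For a set $Z$ of vertices, let
\[\Fair(Z)=\E\F(F_1 \cap \E\F(F_2 \cap \cdots \E\F(F_h \cap \E\X Z)\cdots)).\]
Let $R_0$ be the set of all vertices, and let $R_{k+1}=\E\F\,\E\G\,\Fair(R_k)$. By induction, every $R_k$ contains all the vertices that can reach a fair cycle. Let
\[d=|\varphi|^3+3, \qquad b=N^d+1, \qquad M=N^2\,(N(Nb+1))^d.\]
As $N \leq 2^{|\varphi|}$, we have $M=2^{O(|\psi|^7)}$. The set $R_M$ is defined by $M \cdot N^{O(1)}$ equations that do not use $\A\X$. By (\ref{eq:lasso}), Lemma~\ref{lem:sound}, and dualization, Theorem~\ref{thm:universal} follows from the next lemma.

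\begin{lemma}\label{lem:rounds}
If $L(\psi)$ is in DBW, then all the vertices in $R_M$ are sound.
\end{lemma}

\begin{proof}
Suppose that some vertex in $R_M$ is not sound. Then no vertex reachable from it is sound. By the definition of $R_M$, it starts a path through $M$ vertices, each of which lies on a cycle, such that all the $\U$-subformulas are fulfilled between any two of them. Keep $M/N$ of these vertices that have the same type $p$. We denote them by $(v_1,p),(v_2,p),\ldots$ and refer to their indices as {\em cuts}.

Let $e_j$ be an idempotent word spelled by a cycle through $(v_j,p)$. Let $g_j$ be $e_j$ followed by the word that the path spells from cut $j$ to cut $j+1$. This is a fair loop at $p$. For $t \leq j$, let
\[g_{t,j}=g_t g_{t+1}\cdots g_{j-1} \qquad\text{and}\qquad c(t,j)=g_{t,j} \cdot \tau(e_j^\omega).\]
The vertex $(v_t,c(t,j))$ is real, and $c(t,j)$ is fixed by $e_t$. We claim that
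\begin{equation}\label{eq:notriangle}
\text{there are no cuts } t \leq j<t' \leq j' \text{ with } c(t,j)=c(t,j')=c(t',j').
\end{equation}
Indeed, given such cuts, let $r=c(j,j')$ and $f=g_{j,t'}\,g_{t,j}$. The word $g_{t,j}$ maps both $\tau(e_j^\omega)$ and $r$ to $c(t',j')$, and $g_{j,t'}$ maps this type to $r$. By Lemma~\ref{lem:pattern}, applied to $e_j$ and $f$, we get $p \preceq r$. Since $(v_j,r)$ is real, $(v_j,p)$ is sound, which is a contradiction.

We now arrange some of the cuts in nested {\em windows}, each of which has a {\em left end\/} and a {\em value}. A $0$-window is a single cut $t$, with left end $t$ and value $c(t,t)$. An $l$-window, for $l \geq 1$, consists of a cut $t$, which is its left end, and of $b$ many $(l-1)$-windows, its {\em children}, which occupy disjoint intervals to the right of $t$. We require all the children to have the same value $r$, and the type $g_{t,t'} \cdot r$ to be the same for all the left ends $t'$ of the children. This type is the value of the window. By induction, a window with left end $t$ contains a cut $j$ such that $c(t,j)$ is its value.

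A $d$-window exists. There are $(N(Nb+1))^d$ many $0$-windows with a common value. Given $(l-1)$-windows in disjoint intervals and with a common value, split them into consecutive groups of $Nb+1$. In each group, take the left end of the first window as $t$, and choose $b$ of the other windows as children by the pigeonhole principle. At least a $1/N$ fraction of the resulting $l$-windows have a common value. So each level divides the number of windows by at most $N(Nb+1)$.

Let $W_d$ be a $d$-window. For $l=d,\ldots,1$, we choose a child $W_{l-1}$ of $W_l$, and a cut $j_l$ of $W_l$ to the right of $W_{l-1}$. We write $t_l$ for the left end of $W_l$. Assume that $j_{l+1},\ldots,j_d$ have been chosen. They all lie to the right of $W_l$. Since $b>N^d$, there are two children of $W_l$, with left ends $t_{l-1}<t'_l$, such that
\begin{equation}\label{eq:higher}
c(t_{l-1},j_i)=c(t'_l,j_i) \qquad\text{for all } i>l.
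\end{equation}
Let $W_{l-1}$ be the first of them, and let $j_l$ be a cut of the second such that $c(t'_l,j_l)$ is its value. Finally, let $j_0=t_0$. For every $l$, the type $c(t_l,j_l)$ is the value of $W_l$. As siblings have the same value, we get
\begin{equation}\label{eq:sibling}
c(t_{l-1},j_{l-1})=c(t'_l,j_l) \qquad\text{for all } 1 \leq l \leq d.
\end{equation}

Note that $t_{l-1} \leq t_0 \leq j_{l-1}<t'_l \leq j_l$. Define
\[r_l=c(t_0,j_l) \qquad\text{and}\qquad f_l=g_{t_0,t'_l}\,g_{t_{l-1},t_0}.\]
By (\ref{eq:sibling}), we have $f_l \cdot r_{l-1}=r_l$. By (\ref{eq:higher}), we have $f_l \cdot r_i=r_i$ for all $i>l$. If $r_l=r_{l-1}$, then $c(t_{l-1},j_l)=c(t_{l-1},j_{l-1})=c(t'_l,j_l)$, contradicting (\ref{eq:notriangle}). So we have found a ladder of height $d$, contradicting Lemma~\ref{lem:ladder}. \qed
\end{proof}

\section{Discussion and Directions for Future Research}

For LTL properties that can be specified without alternation, removing the alternation costs no additional exponential. The second exponential in the known translations comes from the passage through word automata, where it is unavoidable. Our results also give a positive use to the certificates of \cite{KS21}. Both translations are proved correct by turning a wrong answer of the formula into a certificate of inexpressibility.

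The constants in our exponents are large, and we do not claim that the translations are practical. It is open whether the bound $2^{O(n)}$ of Theorem~\ref{thm:main} can be attained by universal formulas. Lemma~\ref{lem:ladder} charges each occurrence of a subformula separately, so its proof gives no polynomial bound in terms of the number of distinct subformulas. The theta function is a standard source of gaps between monotone and non-monotone circuits \cite{Tar88}, and its role in our construction suggests that a similar gap may exist between universal and general AFMC formulas.

Finally, it would be interesting to determine the cost of the translation for richer logics, such as LTL with past operators and CTL$^*$. Our test relies on the existence of singly exponentially many types on which letters act deterministically from the future, and these logics do not directly provide such types.

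\end{document}
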